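\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\U}{\mathbb{U}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\LH}{\mathcal{H}}
\newcommand{\LS}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\begin{frontmatter}
\title{Conformal restriction: the cohomology of loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We disprove Benoist's conjecture that the restriction functions of conformally invariant loop measures form a one-dimensional space modulo coboundaries. We also show that the conjecture becomes true, without any smoothness assumption, when a commutation relation is imposed.
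\end{abstract}
\end{frontmatter}

\section{Introduction}

This paper settles a conjecture of Benoist \cite{Ben} about conformally invariant measures on simple loops. Suppose that each Riemann surface $\Sigma$ carries such a measure $\mu_\Sigma$, and that for $\Sigma_1\subset\Sigma_2$,
\[d\mu_{\Sigma_1}(\ell)=e^{f(\ell,\Sigma_1,\Sigma_2)}\,1_{\ell\subset\Sigma_1}\,d\mu_{\Sigma_2}(\ell).\]
For the SLE loop measures, $f$ is a multiple of the mass $\Lambda$ of the Brownian loops in $\Sigma_2$ that hit $\ell$ and leave $\Sigma_1$. The question is which other functions $f$ are algebraically possible.

We work in the setting of \cite{Ben}. Surfaces have finitely many handles and boundary components and no punctures; the sphere $\hC$ is one of them. Loops are simple and unoriented, and their topology is that of uniform convergence up to reparametrization. A \emph{restriction function} (a cocycle in \cite{Ben}) is a real function $f(\ell,\Sigma_1,\Sigma_2)$, defined for $\ell\subset\Sigma_1\subset\Sigma_2$, such that:
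\begin{itemize}
\item $f(\ell,\Sigma_1,\Sigma_3)=f(\ell,\Sigma_1,\Sigma_2)+f(\ell,\Sigma_2,\Sigma_3)$ when $\Sigma_1\subset\Sigma_2\subset\Sigma_3$.
\item $f$ is conformally invariant, and it is continuous in $\ell$.
\end{itemize}
It is a \emph{coboundary} if it equals $g(\ell,\Sigma_2)-g(\ell,\Sigma_1)$, where $g$ is conformally invariant and continuous in $\ell$. Adding a coboundary corresponds to reweighting the measures. Let $\LH$ be the space of restriction functions modulo coboundaries. Benoist showed that the class of $\Lambda$ is not zero \cite[Proposition 3.1]{Ben}, and conjectured that $\LH$ is one-dimensional \cite[Conjecture 2.2]{Ben}.

We say that $f$ \emph{commutes} if, for all disjoint loops $\ell_1,\ell_2$ in the sphere,
\begin{equation}\label{comm}
f(\ell_1,\hC\setminus\ell_2,\hC)=f(\ell_2,\hC\setminus\ell_1,\hC).
\end{equation}
On each side we keep only the component that contains the other loop. In terms of measures, \eqref{comm} says that sampling one loop, and then a second one in its complement, is symmetric in the two loops. The function $\Lambda$ commutes, since on the sphere it is the normalized mass \cite{FL} of the Brownian loops that hit both $\ell_1$ and $\ell_2$.

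Our main result is the following.

\begin{theorem}\label{main}
\begin{enumerate}
\item (Characterization). Any two commuting restriction functions are linearly dependent in $\LH$. Consequently, every commuting restriction function is the sum of a coboundary and of a unique multiple of $\Lambda$.
\item (Existence). There is a family of restriction functions, indexed by an interval, whose classes in $\LH$ are linearly independent. In particular, Benoist's conjecture is false.
\end{enumerate}
\end{theorem}

The first part follows the plan used by Wu \cite{Wu} to classify radial restriction measures, which builds on \cite{LSW} and \cite{Dub}. One perturbs the domain by a small bump, proves that the response is regular, and identifies it by exchanging the order of two perturbations. In \cite{Wu}, regularity comes from the monotonicity of probabilities. A restriction function has no sign and no given modulus of continuity, so another argument is needed. We use the commutation relation to write one perturbation as a telescoping sum plus an average of smaller ones, and we iterate.

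For the second part, we integrate over the hyperbolic disc a local measure of the distance between the welding homeomorphism of $\ell$ and the M\"obius maps. The integral may be infinite. We show that its variation under a conformal map is nevertheless finite and continuous at every loop.

\medbreak
The classification of loop measures goes back to Kontsevich and Suhov \cite{KS}. When $f$ is a multiple of $\Lambda$ with central charge at most one, the measure was constructed by Werner \cite{Wer} for $f=0$ and by Zhan \cite{Zhan} in general; uniqueness is due to Werner and to Baverez and Jego \cite{BJ} respectively. The closest earlier work is that of Maibach and Peltola \cite[Theorem 1.3]{MP}. They prove the uniqueness conjectured by Benoist under two further hypotheses: a symmetry assumption, and Fr\"olicher smoothness on analytic configurations. Relation \eqref{comm} plays the role of their symmetry assumption here. We impose it on the sphere only, and we assume no smoothness. The second part of Theorem \ref{main} shows that Benoist's axioms alone are not enough.

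\section{Preliminaries}

We write $\U_r$ and $\T_r$ for the disc and the circle of radius $r$ about the origin, and we omit $r$ when $r=1$. Conformal maps are injective, and $SG$ is the Schwarzian derivative of $G$. The two components of the complement of a loop in $\hC$ are its \emph{sides}.

\subsection{Conformal maps}\label{sec:maps}
We use the Koebe estimates and the following classical facts (see \cite{Pom}). Let $\LS(r)$ be the set of conformal maps of $\{|z|>r\}\cup\{\infty\}$ of the form
\[\varphi(z)=z+t(\varphi)/z+O(z^{-2}).\]
This set is compact. The coefficient of $z^{-n}$ has modulus at most $r^{n+1}$, and the image of $\varphi$ contains $\{|z|>2r\}$. The basic example is
\[\varphi_t(z)=z+t/z,\qquad \varphi_t\in\LS(\sqrt{|t|}).\]
If $G$ is conformal on $\U_R$ and $s>0$, then $z\mapsto G(s/z)$, followed by a suitable M\"obius map, is an element $G^{s}$ of $\LS(s/R)$. One has
\begin{equation}\label{inv}
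t(G^s)=-s^2\,SG(0)/6 .
\end{equation}

Rad\'o's theorem \cite[Theorem 2.11]{Pom} states that if $\ell_n\to\ell$, then suitably normalized conformal maps $P_n$ from $\U$ onto a side of $\ell_n$ converge uniformly on $\overline\U$. Suppose also that conformal maps $\chi_n$ converge to $\chi$ uniformly near $\ell$, and let $\tilde P_n$ map $\U$ onto the corresponding side of $\chi_n(\ell_n)$. Then the maps $\tilde P_n^{-1}\circ\chi_n\circ P_n$ restrict to analytic diffeomorphisms of $\T$. By Schwarz reflection, they extend conformally to a common annulus around $\T$ and converge there.

\subsection{Anomalies}
An \emph{anomaly} is a real function $a(\varphi,\ell)$ of a loop $\ell\subset\hC$ and a germ $\varphi$ of conformal map along $\ell$. We require that it is continuous in $\ell$ for each fixed $\varphi$, that it vanishes when $\varphi$ is a M\"obius map, and that
\[a(\chi\circ\varphi,\ell)=a(\chi,\varphi(\ell))+a(\varphi,\ell).\]
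For a restriction function $f$ and a small annular neighborhood $A$ of $\ell$, put
\[a_f(\varphi,\ell)=f(\varphi(\ell),\varphi(A),\hC)-f(\ell,A,\hC).\]
By additivity and conformal invariance, this does not depend on $A$ and is an anomaly. The next lemma extends a reduction made in \cite[Section 3.2]{Ben}.

\begin{lemma}\label{iso}
The map $f\mapsto a_f$ induces an isomorphism from $\LH$ onto the space of anomalies.
\end{lemma}
\begin{proof}
Suppose that $f$ is the coboundary of $g$. Then $a_f(\varphi,\ell)=g(\varphi(\ell),\hC)-g(\ell,\hC)$, where $g(\cdot,\hC)$ is continuous and M\"obius invariant. Dilations of an analytic loop about one of its points converge to a circle of the sphere, and analytic loops are dense. Hence $g(\cdot,\hC)$ is constant and $a_f=0$.

Conversely, suppose that $a_f=0$. For $\ell\subset\Sigma$, choose an annular neighborhood $A$ of $\ell$ and a conformal map $\chi:A\to\hC$, and set
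\[g(\ell,\Sigma)=f(\ell,A,\Sigma)-f(\chi(\ell),\chi(A),\hC).\]
This does not depend on $\chi$ because $a_f=0$, and it does not depend on $A$ by additivity. So $g$ is conformally invariant and continuous in $\ell$, and its coboundary is $f$.

Finally, let $a$ be any anomaly. For $\ell\subset\Sigma$, consider the covering of $\Sigma$ associated with the subgroup of $\pi_1(\Sigma)$ generated by $\ell$. It is conformally the sphere, the plane, the disc or a (possibly degenerate) round annulus, and its realization as such a subset of $\hC$ is unique up to M\"obius maps. An annular neighborhood of $\ell$ lifts injectively to it. This gives a conformal chart $\chi_\Sigma$ near $\ell$, canonical up to M\"obius maps, and the same chart serves for all loops close to $\ell$. Therefore
\[f(\ell,\Sigma_1,\Sigma_2)=a\bigl(\chi_{\Sigma_2}\circ\chi_{\Sigma_1}^{-1},\chi_{\Sigma_1}(\ell)\bigr)\]
is a restriction function. Since $\chi_{\hC}=\id$ and $\chi_{\varphi(A)}=\chi_A\circ\varphi^{-1}$, we get $a_f=a$.
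\end{proof}

\subsection{Analytic loops}
The group of analytic diffeomorphisms of $\T$ has no non-trivial homomorphism to $\R$ \cite[Corollary A.2]{Ben}. Thus $a(\psi,\T)=0$ for every anomaly $a$ and every such diffeomorphism $\psi$. As in \cite{Ben}, we may then define a M\"obius invariant function on analytic loops by $E(\chi(\T))=a(\chi,\T)$. It vanishes on circles, and for analytic $\ell$,
\[a(\varphi,\ell)=E(\varphi(\ell))-E(\ell).\]
By density of analytic loops, $E=0$ implies $a=0$.

\section{Characterization}

In this section $f$ is a commuting restriction function, $a=a_f$, and $m(\ell_1,\ell_2)$ is the common value in \eqref{comm}. Constants may depend on $f$ unless they are called absolute. The function $m$ is symmetric and continuous in each variable separately.

Let $\varphi$ map the side of $\ell_2$ that contains $\ell_1$ conformally onto a Jordan domain, whose boundary we denote by $\varphi(\ell_2)$. Additivity and conformal invariance give
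\begin{equation}\label{key}
m(\varphi(\ell_1),\varphi(\ell_2))-m(\ell_1,\ell_2)=a(\varphi,\ell_1).
\end{equation}
Since $m$ is symmetric, this identity can be used with either loop in the role of $\ell_1$.

The first part of Theorem \ref{main} follows from Lemma \ref{iso} and the next proposition.

\begin{proposition}\label{char}
One can attach to each commuting restriction function $f$ a real number $\gamma$, depending linearly on $f$, such that $\gamma=0$ implies $a_f=0$.
\end{proposition}

We first prove that $a$ is Lipschitz in the map (Lemmas \ref{cont} to \ref{lip}). We then commute two perturbations to compute its derivative.

\begin{lemma}\label{cont}
If conformal maps $\chi_n$ converge to a conformal map $\chi$ uniformly on a neighborhood of $\T$, then $E(\chi_n(\T))\to E(\chi(\T))$.
\end{lemma}
\begin{proof}
Write $\ell_n=\chi^{-1}\circ\chi_n(\T)$. Then $E(\chi_n(\T))=E(\ell_n)+a(\chi,\ell_n)$, and the last term tends to $E(\chi(\T))$. It remains to show that $E(\ell_n)\to0$.

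By Section \ref{sec:maps}, the normalized conformal maps $P_n$ from $\U$ onto the inside of $\ell_n$ extend to a fixed larger disc and tend to the identity there. Fix $R>1$ smaller than the radius of that disc, and apply \eqref{key} to $P_n:P_n^{-1}(\U_R)\to\U_R$:
\[E(\ell_n)=m(\ell_n,\T_R)-m(\T,P_n^{-1}(\T_R)).\]
In each term one of the loops is fixed, so both terms tend to $m(\T,\T_R)$.
\end{proof}

Call a loop $\ell$ \emph{centered} if it is analytic and has a side $\Omega$ with $0\in\Omega\subset\C$. We write $d(\ell)$ for its distance to $0$, and $F:\Omega\to\U$ for the conformal map with $F(0)=0$ and $F'(0)>0$. For $\varphi\in\LS(r)$ with $r\le1/16$, put
\[\eps(\varphi)=\sup_{|z|\ge1/4}|\varphi(z)-z|,\qquad \eta_r(\varphi)=\sup_{|z|>r}|\varphi(z)-z|.\]
If $d(\ell)=1$, then $\varphi(\ell)$ is also centered. We denote its side and its map by $\Omega_1$ and $F_1$, and we set
\[\Theta=F^{-1}\circ F_1:\Omega_1\to\Omega.\]

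\begin{lemma}\label{theta}
There are absolute constants $c,C$ with the following property. If $d(\ell)=1$, $\varphi\in\LS(1/16)$, $\theta\in(0,1/2]$ and $\eps=\eps(\varphi)\le c\theta^4$, then $|\Theta(z)-z|\le C\eps\theta^{-3}$ for $|z|\le1-\theta$.
\end{lemma}
\begin{proof}
The function $u=\log|F_1\circ\varphi|-\log|F|$ is harmonic in $\Omega\setminus\overline{\U}_{1/4}$ and vanishes on $\ell$. The function $v=\log|F_1/F|$ is harmonic in $\U_{1-\eps}$. By the Cauchy and Koebe estimates, $|u-v|\le C\eps/\theta$ for $1/3\le|z|\le1-\theta/2$, and $|u-v|\le C\eps$ on $\T_{1/3}\cup\T_{1/2}$.

Let $A=\max_{\T_{1/3}}|u|$. The complement of $\Omega$ is a continuum that joins $\T$ to $\infty$. By Beurling's estimate, $|u|\le\kappa A$ on $\T_{1/2}$ for an absolute $\kappa<1$. The maximum principle for $v$ gives
\[A\le\max_{\T_{1/2}}|v|+C\eps\le\kappa A+2C\eps.\]
Hence $|u|\le C\eps$ outside $\U_{1/3}$, and $|v|\le C\eps/\theta$ on $\U_{1-\theta/2}$. Since $\log(F_1/F)$ is real at $0$, it follows that $|F_1-F|\le C\eps\theta^{-2}$ on $\overline{\U}_{1-\theta}$. There, $|F'|\ge c\theta$ by the distortion theorem. We conclude by applying the Koebe estimates to $F$ in discs of radius $\theta$.
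\end{proof}

\begin{lemma}\label{bdd}
The numbers $a(\varphi,\ell)$, for $\varphi\in\LS(1/16)$ and centered $\ell$ with $d(\ell)=1$, are bounded. They tend to zero as $\eps(\varphi)\to0$, uniformly in $\ell$.
\end{lemma}
\begin{proof}
Let $\Gamma=\T_{1/8}$. For a conformal map $\chi$ from $\{1/10<|z|<1/6\}$ into $\U$, put $W(\chi)=m(\chi(\Gamma),\T)-E(\chi(\Gamma))$. By Lemma \ref{cont}, $W$ is continuous. Applying \eqref{key} to $\varphi$, $F$ and $F_1$, we find
\[a(\varphi,\ell)=m(\varphi(\Gamma),\varphi(\ell))-m(\Gamma,\ell)=W(F_1\circ\varphi)+E(\varphi(\Gamma))-W(F).\]
The maps $\varphi$, $F$ and $F_1\circ\varphi$ range over compact families of conformal maps of this annulus, which proves the bound. If $\eps(\varphi)\to0$, then $\varphi\to\id$ locally uniformly on $\{|z|>1/16\}$, and $F_1-F\to0$ uniformly on $\U_{1/2}$ by Lemma \ref{theta}. Uniform continuity on compact sets gives the second claim.
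\end{proof}

The next lemma is the main step. Averaging over an auxiliary variable is a classical way to gain regularity in a functional equation; here we average over an orbit. It is essential that the remainder in \eqref{step} has coefficient exactly one, because Lemma \ref{bdd} gives no rate.

\begin{lemma}\label{lip}
There exist $r_0>0$ and $C$ such that $|a(\varphi,\ell)|\le C\eta_{r_0}(\varphi)$ for all $\varphi\in\LS(r_0)$ and all centered $\ell$ with $d(\ell)=1$.
\end{lemma}
\begin{proof}
We will choose an absolute $r_0\le1/100$, then $\theta_0\le1/12$, and then a small $c>0$. Let $r\in[r_0,2r_0]$, $\theta\le\theta_0$ and $\varphi\in\LS(r)$. Suppose that $0<\eta=\eta_r(\varphi)\le c\theta$ and $\eps=\eps(\varphi)\le c\theta^4$. Put $\hat r=r(1+4\theta)$. We claim that there are $\hat\varphi\in\LS(\hat r)$ and a centered loop $\hat\ell$ with $d(\hat\ell)=1$ such that
\begin{equation}\label{step}
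|a(\varphi,\ell)|\le C\eta/\theta+|a(\hat\varphi,\hat\ell)|,\qquad \eps(\hat\varphi)\le\eps/2,\qquad \eta_{\hat r}(\hat\varphi)\le C\eps\theta^{-3}.
\end{equation}

By Lemma \ref{theta}, the conformal map $T=\Theta\circ\varphi$ moves the points of $\{r<|z|<1/3\}$ by at most $C_0\eta$, where $C_0\ge1$ is absolute. Put
\[q=r(1+\theta),\qquad N=\lfloor\theta r/(4C_0\eta)\rfloor,\qquad \ell_j=T^j(\T_q)\quad(0\le j\le N).\]
If $c$ is small, then $N\ge1$ and $1/N\le C\eta/\theta$. The map $T^j$ moves the points of $\T_q$ by at most $\theta r/4$. So $\ell_j$ and $\varphi(\ell_j)$ are analytic loops that wind around the origin inside $\{r<|z|<r(1+2\theta)\}$.

Apply \eqref{key} to $\varphi$ on the outer side of $\ell_j$, and then to $\Theta$ on $\Omega_1$. Adding the two identities, we get for $j<N$
\begin{equation}\label{tele}
a(\varphi,\ell)=m(\ell_{j+1},\ell)-m(\ell_j,\ell)-a(\Theta,\varphi(\ell_j)).
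\end{equation}
We check that $m(\ell_j,\ell)=m(F(\ell_j),\T)-a(F,\ell_j)$ is bounded. The loops $F(\T_q)$ lie in a fixed compact set of loops in $\U$, and $m(\cdot,\T)$ is bounded on a neighborhood of this set. That neighborhood contains $F(\ell_j)$ if $\theta_0$ is small. Moreover, with $s=\max_{\ell_j}|z|\le3r_0$, we have $a(F,\ell_j)=a(F^s,s/\ell_j)$, which is bounded by Lemma \ref{bdd}.

Averaging \eqref{tele} over $j$, we obtain $|a(\varphi,\ell)|\le C/N+|a(\Theta,\varphi(\ell_j))|$ for some $j$. Now let $s=\max_{\varphi(\ell_j)}|z|$, and put
\[\hat\varphi=\Theta^s,\qquad \hat\ell=s/\varphi(\ell_j).\]
Then $\hat\ell$ is centered, $d(\hat\ell)=1$ and $a(\hat\varphi,\hat\ell)=a(\Theta,\varphi(\ell_j))$. Also $\hat\varphi\in\LS(\hat r)$, because $s/(1-\theta)\le\hat r$. Writing $z/\Theta(z)=b_0+b_1z+z^2b(z)$, we have
\[\hat\varphi(z)=z+\frac{s^2\,b(s/z)}{b_0\,z}.\]
By Lemma \ref{theta}, $|b_0|\ge1/2$, $|b|\le C\eps\theta^{-3}$ on $\U_{1-\theta}$, and $|b|\le C\eps$ on $\U_{1/2}$, with absolute constants. Hence $\eta_{\hat r}(\hat\varphi)\le C\eps\theta^{-3}$ and $\eps(\hat\varphi)\le Cr_0^2\eps$. We fix $r_0$ so that the last bound is at most $\eps/2$. This proves \eqref{step}.

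Now start from $\varphi\in\LS(r_0)$ with $\eta_0=\eta_{r_0}(\varphi)$, and iterate, using $\theta_k=\theta_0(k+1)^{-2}$ at step $k$. (We stop if the map becomes the identity.) The radii stay below $r_0e^{8\theta_0}\le2r_0$. The two sizes after $k$ steps satisfy
\[\eps_k\le2^{-k}\eta_0,\qquad \eta_k\le C(k+1)^62^{-k}\eta_0.\]
If $\eta_0$ is below a fixed constant, the hypotheses of \eqref{step} therefore hold at every step. The remainder tends to zero by Lemma \ref{bdd}, so that
\[|a(\varphi,\ell)|\le C\sum_k\eta_k/\theta_k\le C\eta_0.\]
For larger $\eta_0$, the claim follows from the bound in Lemma \ref{bdd}.
\end{proof}

Let $r_1=r_0/8$, and denote the response of $\ell$ to the basic perturbation by
\[I(\ell;t)=a(\varphi_t,\ell).\]
By M\"obius invariance, $I(\lambda\ell;\lambda^2t)=I(\ell;t)$ for $\lambda\in\C\setminus\{0\}$. In particular, $I(\T;t)$ depends only on $|t|$.

\begin{corollary}\label{diff}
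Let $\ell$ be centered with $d(\ell)\in[1/2,2]$, and let $\rho$ be smaller than a fixed constant. For $\varphi,\chi\in\LS(\rho)$,
\[|a(\varphi,\ell)-a(\chi,\ell)|\le C\sup_{|z|\ge r_1}|\varphi(z)-\chi(z)|.\]
In particular, $I(\ell;\cdot)$ is Lipschitz near $0$, and $a(\varphi,\ell)=I(\ell;t(\varphi))+O(\rho^3)$.
\end{corollary}
\begin{proof}
The difference equals $a(\varphi\circ\chi^{-1},\chi(\ell))$. Here $\varphi\circ\chi^{-1}\in\LS(2\rho)$ and $d(\chi(\ell))\in[1/3,3]$. Rescale and apply Lemma \ref{lip}.
\end{proof}

For a centered loop, put $R(\ell)=1/F'(0)$ and $\sigma_\ell(x)=-SF(x)/6$. Let $\ell_*$ be the image of the ellipse $\varphi_{1/4}(\T)$ under $z\mapsto1/z$. It is centered, with $d(\ell_*)=4/5$.

\begin{lemma}\label{square}
Uniformly over centered loops with $d(\ell)\in[1/2,2]$, and with $R=R(\ell)$ and $\sigma=\sigma_\ell(0)$, we have the commutation relation
\begin{equation}\label{cr}
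I(\ell;t)=I(\T;t/R^2)+I(\T;4t\sigma)-I(\ell_*;4t\sigma)+O(|t|^{3/2}).
\end{equation}
\end{lemma}
\begin{proof}
Put $\rho=\sqrt{|t|}$, $\varphi=\varphi_t$ and $G=RF$, so that $G$ maps $\Omega$ onto $\U_R$ and $G'(0)=1$. Let $\Omega_1$ be the side of $\varphi(\ell)$ that contains $0$. Glue $\Omega_1$ to the exterior of $\T_R$ along the analytic map $G\circ\varphi^{-1}$, and uniformize the resulting sphere. This gives a conformal map $\tilde G$ of $\Omega_1$, and a conformal map $\tilde\varphi$ of the complement of $G(\overline\U_\rho)$, with
\[\tilde\varphi\circ G=\tilde G\circ\varphi\quad\text{on }\Omega\setminus\overline\U_\rho.\]
For small $\rho$, we can normalize them so that $\tilde\varphi\in\LS(2\rho)$.

Let $\Gamma=\T_{2\rho}$. We move the pair $(\Gamma,\ell)$ by $\varphi$ and then $\tilde G$, or by $G$ and then $\tilde\varphi$. The total change of $m$ is the same in both cases, so \eqref{key} gives
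\begin{equation}\label{four}
a(\varphi,\ell)+a(\tilde G,\varphi(\Gamma))=a(G,\Gamma)+a(\tilde\varphi,\T_R).
\end{equation}

On $\T_{1/4}$ we have $\tilde G=\tilde\varphi\circ G\circ\varphi^{-1}=G+O(\rho^2)$. By the maximum principle, this also holds in $\U_{1/4}$, so $S\tilde G(0)=SG(0)+O(\rho^2)$. On $\T_{1/8}$, the identity $\tilde\varphi\circ G=\tilde G\circ\varphi$ reads
\[G(z)+\frac{t(\tilde\varphi)}{G(z)}=\tilde G(z)+\frac{t\,G'(z)}{z}+O(\rho^3).\]
Integrating over $\T_{1/8}$ yields $t(\tilde\varphi)=t+O(\rho^3)$. By Corollary \ref{diff},
\[a(\tilde\varphi,\T_R)=I(\T;t/R^2)+O(\rho^3).\]
For the other two terms, write $t=\rho^2e^{i\vartheta}$. The map $z\mapsto2\rho/z$ sends $\Gamma$ to $\T$ and $\varphi(\Gamma)$ to $e^{-i\vartheta/2}\ell_*$. By \eqref{inv} and Corollary \ref{diff},
\begin{align*}
a(G,\Gamma)&=I(\T;4\rho^2\sigma)+O(\rho^3)=I(\T;4t\sigma)+O(\rho^3),\\
a(\tilde G,\varphi(\Gamma))&=I(e^{-i\vartheta/2}\ell_*;4\rho^2\sigma)+O(\rho^3)=I(\ell_*;4t\sigma)+O(\rho^3).
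\end{align*}
Substituting in \eqref{four} gives \eqref{cr}.
\end{proof}

Solving \eqref{cr} produces the Schwarzian derivative, as in the variational formula for the universal Liouville action \cite{TT}.

\begin{lemma}\label{exp}
There is $\gamma\in\C$, depending linearly on $f$, such that uniformly over centered loops with $d(\ell)\in[1/2,2]$,
\[I(\ell;t)=\re\bigl(\gamma\,t\,\sigma_\ell(0)\bigr)+O(|t|^{3/2}).\]
\end{lemma}
\begin{proof}
Let $\ell$ be $\T$ or $\ell_*$, and let $|t|,|t'|\le\tau$ with $\tau$ small. We have $\varphi_{t'}\circ\varphi_t=\varphi_{t+t'}+O(\tau^2)$ on $\{|z|\ge r_1\}$. Hence, by Corollary \ref{diff},
\[I(\ell;t+t')=I(\ell;t)+I(\varphi_t(\ell);t')+O(\tau^2).\]
By Lemma \ref{theta}, the numbers $R$ and $\sigma$ attached to $\ell$ and to $\varphi_t(\ell)$ differ by $O(\tau)$. Apply \eqref{cr} to both loops. Since $I(\T;\cdot)$ and $I(\ell_*;\cdot)$ are Lipschitz, we get
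\[I(\ell;t+t')=I(\ell;t)+I(\ell;t')+O(\tau^{3/2}).\]
We now use Hyers' argument \cite{Hye}. Taking $t=t'$ and summing a geometric series shows that $L_\ell(t)=\lim_n2^nI(\ell;2^{-n}t)$ exists, and that $I(\ell;t)=L_\ell(t)+O(|t|^{3/2})$. The function $L_\ell$ is additive and bounded by $C|t|$, so it is $\R$-linear. By rotation invariance, $L_\T=0$. Define $\gamma$ by $L_{\ell_*}(t)=-\re(\gamma t)/4$, and use \eqref{cr} once more.
\end{proof}

\begin{lemma}\label{real}
The number $\gamma$ is real.
\end{lemma}
\begin{proof}
Consider the ellipse $\ell=\varphi_\eta(\T)$ for small $\eta>0$. On $\ell$ we have $|w-\eta w^3|=1+O(\eta^2)$. By the maximum principle, $F(w)=w-\eta w^3+O(\eta^2)$ on $\U_{1/2}$. Therefore $\sigma_\ell(\pm\sqrt\eta)=\eta+O(\eta^2)$.

The map $\chi=\varphi_{\eta e^{i\vartheta}}\circ\varphi_\eta^{-1}$ sends $\ell$ to a rotated copy of itself, so $a(\chi,\ell)=0$. With $t=\eta(e^{i\vartheta}-1)/2$, we have on $\{|w|\ge r_1\}$
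\[\chi(w)=w+\frac{2t}{\varphi_\eta^{-1}(w)}=w+\frac{t}{w-\sqrt\eta}+\frac{t}{w+\sqrt\eta}+O(|t|\eta^2).\]
So $\chi$ differs by $O(|t|\eta^2+|t|^2)$ from the composition of the two maps $w\mapsto w+t/(w\mp\sqrt\eta)$. Apply Corollary \ref{diff}, and then Lemma \ref{exp} to each of these two maps after a translation. As $\vartheta\to0$,
\[0=\re(2\gamma t\eta)+O(|t|\eta^2)+o(|t|).\]
Divide by $|t|\eta$, let $\vartheta\downarrow0$, and then let $\eta\to0$. This gives $\re(i\gamma)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{char}]
Suppose that $\gamma=0$. By Corollary \ref{diff} and Lemma \ref{exp}, $a(\varphi,\ell)=O(\rho^3)$ whenever $\varphi\in\LS(\rho)$ and $\ell$ is centered with $d(\ell)=1$. The same bound then holds if $\varphi$ is conformal outside a spherical disc of small radius $\rho$, whose center is at distance at least $c$ from the analytic loop $\ell$. Indeed, we can send the center to $0$ and a point of $\ell$ to $\infty$, and rescale. The constant now depends on $c$.

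Let $w$ be a $K$-quasiconformal map of $\hC$, with $K<3/2$, that is conformal near an analytic loop $\ell$. Cut the support of its Beltrami coefficient into $O(\delta^{-2})$ pieces of spherical diameter at most $\delta$. Let $w_j$ be the quasiconformal map that fixes $0,1,\infty$ and whose coefficient is that of $w$ on the first $j$ pieces, and zero elsewhere. These maps and their inverses are uniformly $1/K$-H\"older (see \cite{Ahl}). So $w_{j+1}\circ w_j^{-1}$ is conformal outside a disc of radius $C\delta^{1/K}$, whose center stays away from $w_j(\ell)$ uniformly in $j$ and $\delta$. Summing over $j$,
\[a(w,\ell)=O(\delta^{3/K-2}).\]
Letting $\delta\to0$ gives $a(w,\ell)=0$.

Every analytic loop is the image of $\T$ under a quasiconformal map that is conformal near $\T$. Scaling its Beltrami coefficient, we write this map as a finite composition of maps of the kind just treated. Hence $E=0$, and $a=0$.
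\end{proof}

\section{Existence of other classes}

\subsection{Description of the anomalies $a_u$}

By Lemma \ref{iso}, it is enough to construct anomalies. All homeomorphisms of $\T$ in this section preserve orientation. For $z\in\U$, let $N_z(x)=(x-z)/(1-\bar zx)$, let $\omega_z$ be the harmonic measure on $\T$ seen from $z$, and let $dA=(1-|z|^2)^{-2}d^2z$.

By monotonicity, we can fix $\beta_0>0$ such that a homeomorphism $g$ of $\T$ is uniformly within $1/100$ of the identity whenever the mean of $|g(x)-x|$ is at most $2\beta_0$. For a homeomorphism $h$ of $\T$, define
\[\beta_h(z)=\min\Bigl(\beta_0,\ \inf_M\int_\T\bigl|M(h(x))-N_z(x)\bigr|\,\omega_z(dx)\Bigr),\]
where $M$ runs over the M\"obius automorphisms of $\U$. Looking at $h$ from each point of the disc through harmonic measure is an idea of Douady and Earle \cite{DE}, and sums of local deviations of a similar kind appear in \cite{Bis}.

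The integral is the mean of $|g(x)-x|$ for $g=M\circ h\circ N_z^{-1}$. So only a compact set of maps $M$ matters when $(h,z)$ stays in a compact set. It follows that $\beta_h(z)$ is continuous in $(h,z)$, and that the infimum is attained if $\beta_h(z)<\beta_0$. For automorphisms $M_1,M_2$ of $\U$,
\begin{equation}\label{nat}
\beta_{M_2\circ h\circ M_1^{-1}}(M_1(z))=\beta_h(z).
\end{equation}

Fix a compact set $\mathcal K$ of homeomorphisms of $\T$. Fix also a compact set $\mathcal P$ of analytic diffeomorphisms of $\T$ that are conformal on a common annulus around $\T$. Constants in the next two lemmas depend only on $\mathcal K$ and $\mathcal P$.

\begin{lemma}\label{psi}
Let $\psi\in\mathcal P$, let $s=1-|z|>0$ be small, and put $\tilde z=\psi(z)$. There is $\lambda\in\T$ such that, for all $x\in\T$,
\[|\lambda N_{\tilde z}(\psi(x))-N_z(x)|\le Cs|x-z|.\]
Moreover, $\psi^*\omega_{\tilde z}=(1+O(|x-z|^2))\,\omega_z$ and $\psi^*dA=(1+O(s^2))\,dA$.
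\end{lemma}
\begin{proof}
Put $z^*=1/\bar z$ and $Q(x,y)=(\psi(x)-\psi(y))/(x-y)$. The function $Q$ is symmetric, holomorphic and non-zero near $\T\times\T$, and $\psi(z^*)=\tilde z^*$. The ratio $N_{\tilde z}(\psi(x))/N_z(x)$ is a constant times $Q(x,z)/Q(x,z^*)$. Its logarithmic derivative in $x$ is therefore $O(s)$. Choosing $\lambda$ so that the two terms agree at $x=z/|z|$ proves the first claim. The two densities are
\[\left|\frac{Q(x,x)\,Q(z,z^*)}{Q(x,z)\,Q(x,z^*)}\right|\quad\text{and}\quad\left|\frac{Q(z,z)\,Q(z^*,z^*)}{Q(z,z^*)^2}\right|.\]
Their logarithms are mixed second differences of $\log|Q|$. They are $O(|x-z||x-z^*|)$ and $O(|z-z^*|^2)$ respectively.
\end{proof}

\begin{lemma}\label{tail}
Let $h\in\mathcal K$ and $\psi_1,\psi_2\in\mathcal P$, and put $\tilde h=\psi_2\circ h\circ\psi_1^{-1}$. Uniformly in these data,
\[\int_{1-\delta<|z|<1}\bigl|\beta_{\tilde h}(\psi_1(z))-\beta_h(z)\bigr|\,dA(z)\longrightarrow0\quad\text{as }\delta\to0.\]
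If $h=\id$, then also $\beta_{\tilde h}(z)\to0$ uniformly as $|z|\to1$.
\end{lemma}
\begin{proof}
We identify points of $\T$ with their angles. Let $z=(1-s)e^{i\theta}$ with $s$ small, and put $\tilde z=\psi_1(z)$. Let $p_+$ and $p_-$ be the lengths of the images under $h$ of the arcs
\[J_+=[\theta+s,\theta+2s],\qquad J_-=[\theta-2s,\theta-s].\]
For $0<t<\pi$, let $L_+(t)$ and $L_-(t)$ be the lengths of the images of $[\theta,\theta+t]$ and $[\theta-t,\theta]$. We will prove that
\begin{equation}\label{one}
\beta_{\tilde h}(\tilde z)\le\beta_h(z)+Ce_h(z),
\end{equation}
where
\[e_h(z)=s^2\log\frac1s+\sum_\pm\left(p_\mp\int_0^\pi\frac{sL_\pm(t)\,dt}{(s+t)^2}+s\,p_\pm\int_{2s}^\pi\frac{dt}{L_\pm(t)}\right).\]

We may assume that $\beta_h(z)<\beta_0$. Let $M$ attain the infimum, and put $w=M^{-1}(0)$ and $\tau=1-|w|$. For small $s$ we have $\omega_z(J_\pm)\ge1/11$. Since $M\circ h\circ N_z^{-1}$ is within $1/100$ of the identity, $\omega_w(h(J_\pm))\ge1/13$. Hence each arc $h(J_\pm)$ has length at least $c\tau$, and contains a point within $C\tau$ of $w$. By equicontinuity, $h([\theta-2s,\theta+2s])$ is a short arc, so $h(\theta)$ lies on the short arc between these two points. Thus
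\begin{equation}\label{good}
\tau\le C\min(p_+,p_-),\qquad |h(\theta)-w|\le C\tau.
\end{equation}

In particular $\tau$ is small, and Lemma \ref{psi} applies to $\psi_2$ at $w$. It gives an automorphism $\tilde M$ of $\U$ with $|\tilde M(\psi_2(y))-M(y)|\le C\tau|y-w|$ on $\T$. Apply Lemma \ref{psi} also to $\psi_1$ at $z$. With $V(x)=|M(h(x))-N_z(x)|$ and $\tilde\omega=\psi_1^*\omega_{\tilde z}\le C\omega_z$, we get
\[\beta_{\tilde h}(\tilde z)\le\int V\,d\tilde\omega+C\int\bigl(\tau|h(x)-w|+s|x-z|\bigr)\,\omega_z(dx).\]
The signed measure $\tilde\omega-\omega_z$ has total mass zero and density $O(s)$. Also, $|N_w(y)+1/\bar w|\le C\tau/|y-w|$ on $\T$, and similarly for $N_z$. So $V$ differs from a constant by at most $C(\tau/|h(x)-w|+s/|x-z|)$. Therefore
\[\beta_{\tilde h}(\tilde z)-\beta_h(z)\le C\left(s^2\log\frac1s+\tau\int|h(x)-w|\,\omega_z(dx)+s\int\frac{\tau\,dx}{|h(x)-w|}\right).\]

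Let $x=\theta\pm t$. By \eqref{good} and the compactness of $\mathcal K$, the distance $|h(x)-w|$ is comparable to $\tau+L_\pm(t)$. In the first integral, we use $\tau\le Cp_\mp$. The term $\tau^2\le Cp_+p_-$ is absorbed there, because $L_\pm(t)\ge p_\pm$ for $t\in[2s,3s]$. In the second integral, we bound the integrand by $1$ for $t\le2s$, and we use $\tau\le Cp_\pm$ otherwise. This proves \eqref{one}. Since $e_{\id}(z)=O(s^2\log(1/s))$, it also proves the last claim of the lemma.

Exchanging $h$ and $\tilde h$, and enlarging the compact sets accordingly, we obtain
\[|\beta_{\tilde h}(\tilde z)-\beta_h(z)|\le C\bigl(e_h(z)+e_{\tilde h}(\tilde z)\bigr).\]
As $\psi_1^*dA$ is comparable to $dA$, it remains to show that the integral of $e_h$ against $s^{-2}\,ds\,d\theta$ over $\{s<\delta\}$ tends to zero uniformly. This is clear for the first term of $e_h$. For the others, it is enough to treat the upper sign.

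Write $p_-L_+(t)$ as the integral of $dh(x)\,dh(y)$ over $x\in J_-$ and $y\in[\theta,\theta+t]$. Fix $x$, $y$ and $s$, and let $D\ge s$ be the counterclockwise distance from $x$ to $y$. Then $\theta$ ranges over an interval of length at most $s$, and $t\ge\max(0,D-2s)$. So the integral in $t$ is at most $Cs/D$, and the second term contributes at most
\[C\iint\int_0^{\min(\delta,D)}\frac{ds}{D}\,dh(x)\,dh(y)=C\iint\min(1,\delta/D)\,dh(x)\,dh(y).\]
This tends to zero uniformly, by equicontinuity of the maps $h$.

For the third term, Fubini's theorem gives $\int_0^{b}p_+\,ds/s\le L_+(2b)\log2$. We use this with $b=\min(\delta,t/2)$. The contribution is at most
\[C\int_0^{2\pi}\int_0^\pi\frac{L_+(\min(2\delta,t))}{L_+(t)}\,dt\,d\theta.\]
The integrand is at most $1$. For $t$ bounded away from $0$, it tends to zero uniformly, by equicontinuity of the maps $h$ and $h^{-1}$. This completes the proof.
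\end{proof}

Fix $u\in(0,\beta_0)$ and put $\Phi_h=(\beta_h-u)_+$. Let $\tilde h=\psi_2\circ h\circ\psi_1^{-1}$ as above. For a Jordan domain $U\Subset\U$ that contains a large disc, let $\psi_1[U]$ be the inside of $\psi_1(\partial U)$. Define
\[\Delta(h;\psi_1,\psi_2)=\lim_{U\uparrow\U}\left(\int_{\psi_1[U]}\Phi_{\tilde h}\,dA-\int_U\Phi_h\,dA\right).\]
By Lemmas \ref{psi} and \ref{tail}, the form $\psi_1^*(\Phi_{\tilde h}\,dA)-\Phi_h\,dA$ is absolutely integrable near $\T$, with uniformly small tails. So the limit exists and does not depend on the exhaustion. It is also uniform on $\mathcal K\times\mathcal P^2$, and hence continuous there. Independence of the exhaustion shows that $\Delta$ is additive under composition of the pairs $(\psi_1,\psi_2)$. By \eqref{nat}, it vanishes when $\psi_1$ and $\psi_2$ are M\"obius maps.

Now let $\ell$ be any loop in $\hC$. Order its sides, and let $P_1,P_2$ be conformal maps from $\U$ onto them. The \emph{welding} of $\ell$ is the homeomorphism $h=\overline{P_2^{-1}\circ P_1}$ of $\T$, where the bar is complex conjugation. Let $\varphi$ be a germ of conformal map along $\ell$, and let $\tilde P_1,\tilde P_2$ map $\U$ onto the corresponding sides of $\varphi(\ell)$. The welding of $\varphi(\ell)$ is $\psi_2\circ h\circ\psi_1^{-1}$, where
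\[\psi_1=\tilde P_1^{-1}\circ\varphi\circ P_1,\qquad \psi_2(y)=\overline{\tilde P_2^{-1}\circ\varphi\circ P_2(\bar y)}\]
are analytic diffeomorphisms of $\T$. We define $a_u(\varphi,\ell)$ as the sum of $\Delta(h;\psi_1,\psi_2)$ over the two orderings of the sides.

\begin{proposition}
For each $u\in(0,\beta_0)$, the function $a_u$ is an anomaly.
\end{proposition}
\begin{proof}
Since $\Delta$ is additive and vanishes on M\"obius maps, $a_u$ does not depend on the choice of the maps $P_i,\tilde P_i$, and it is additive in $\varphi$. If $\varphi$ is a M\"obius map, we can take $\tilde P_i=\varphi\circ P_i$, so $a_u(\varphi,\ell)=0$. Finally, let $\ell_n\to\ell$ with $\varphi$ fixed. By Section \ref{sec:maps}, the weldings converge uniformly, and the maps $\psi_1,\psi_2$ converge on a common annulus. The continuity of $\Delta$ gives $a_u(\varphi,\ell_n)\to a_u(\varphi,\ell)$.
\end{proof}

\subsection{Why are these anomalies independent?}

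We test them on the ellipses $\varphi_\eta(\T)$, for $\eta\in[0,1/2]$. Let $h_\eta^1$ and $h_\eta^2$ be the weldings for the two orderings. The welding of $\T$ can be taken to be the identity, for which $\beta$ vanishes. Hence
\[a_u(\varphi_\eta,\T)=\sum_{i=1,2}\int_\U\bigl(\beta_{h^i_\eta}(z)-u\bigr)_+\,dA(z).\]
Let $B(\eta)$ be the supremum of $\beta_{h^i_\eta}(z)$ over $i$ and $z$. Then $a_u(\varphi_\eta,\T)$ is positive if $B(\eta)>u$, and zero otherwise.

The function $B$ is continuous, by the continuity of $\beta$ and the last claim of Lemma \ref{tail}. We have $B(0)=0$. Also $B(1/2)>0$: otherwise the welding would be a M\"obius map, the maps onto the two sides would glue into an automorphism of $\hC$, and the ellipse would be a circle. So $B$ takes every value in $(0,B(1/2))$.

Suppose that $\sum_kc_ka_{u_k}=0$, where $0<u_1<\dots<u_n<B(1/2)$ and $c_1\ne0$. Choose $\eta$ such that $B(\eta)$ exceeds $u_1$ but none of the other $u_k$. Evaluating at $(\varphi_\eta,\T)$ gives $c_1=0$, a contradiction. The anomalies $a_u$, $0<u<B(1/2)$, are therefore linearly independent. With Lemma \ref{iso}, this proves the second part of Theorem \ref{main}.

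\subsection{Concluding remarks}

The first part of Theorem \ref{main} has a consequence for measures. Suppose that $(\mu_\Sigma)$ has a commuting restriction function. Write it as $\frac c2\Lambda$ plus the coboundary of $g$, and recall that $g(\cdot,\hC)$ is constant. The measures $e^g\mu_\Sigma$ then satisfy the restriction formula of Kontsevich and Suhov with central charge $c$. If $c\le1$, and $\mu_{\hC}$ is non-zero and locally finite in the sense of \cite{BJ}, the uniqueness theorem of that paper shows that $\mu_{\hC}$ is a multiple of an SLE loop measure.

Like Benoist's conjecture, the second part is a statement about restriction functions. We do not know whether any of the new classes comes from a family of measures. Our examples also use Benoist's topology on loops. We make no claim about them in the weaker Hausdorff topology, in which the welding is not continuous.

\end{document}
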